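\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assump}{Assumption}[section]
\numberwithin{equation}{section}

\def\eu{\mathrm{e}}
\def\iu{\mathrm{i}}
\def\du{\mathrm{d}}
\def\wD{\widetilde{D}}
\def\wY{\widetilde{Y}}
\def\fu{\mathrm{full}}
\def\hC{\widehat{\mathbf C}^{\alpha}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A Mean Value Approach to Capacitance Decay]{A Mean Value Approach to the Exponential Decay of Capacitance Matrices in Crystals with Line Defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a one-page proof of the theorem of Ammari, Hiltunen, Liu, Miao and Zhu that the full and quasi-periodic capacitance matrices of a crystal with a line defect decay exponentially away from the diagonal. Away from its source, the modulus of a capacitance potential is subharmonic and vanishes on a fixed fraction of every disk of a fixed radius. The mean value inequality then gives geometric decay of the potential, and Green's identity transfers the decay to the matrix. The same argument treats both matrices, gives an explicit rate, and needs no uniform regularity of the inclusions. As a complement, we give a short derivation of the capacitance approximation of the guided frequencies, valid for all Bloch phases.
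\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A line defect in a crystal of high-contrast resonators can guide waves whose wavelength is much larger than the unit cell. To leading order in the contrast, the guided frequencies are determined by an infinite capacitance matrix. In computations this matrix is replaced by a banded one, and the resulting tight-binding model is justified by the decay of the discarded entries. Ammari, Hiltunen, Liu, Miao and Zhu \cite[Theorems 2.1 and 2.2]{AHLMZ} proved that this decay is exponential, although the inclusions may change from row to row. Their proof uses two recursive families of half-plane Dirichlet problems, one for each lattice direction. These are combined with Harnack's inequality, the signs of the capacitance coefficients, and a Bloch series relating the two matrices.

Several other proofs are known in related geometries. For a periodic crystal, Ammari and Qiu \cite[Proposition 2.5]{AQ} show that the spectrum of the exterior Dirichlet Laplacian is bounded away from zero, and then use exponential bounds on the gradient of its resolvent kernel. The periodic case is also treated in \cite{AFJQU} through the analyticity of the Bloch symbol. For non-periodic arrays with finitely many resonator shapes, Ammari, Miao and Qiu \cite[Appendix D]{AMQ} combine a Poincar\'e inequality with heat kernel estimates. For relatively dense arrays of balls in $\mathbb R^3$, Ammari and Thalhammer \cite{AT} use survival estimates and transition densities of killed Brownian motion, and they also obtain lower bounds.

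Each of these proofs constructs and estimates an auxiliary object: a sequence of comparison functions, a kernel, a symbol or a process. In this paper, we show that it is enough to average the potential itself over a disk. The inequality we use is classical. A nonnegative subharmonic function that vanishes on a fraction $\gamma$ of a disk is, at the center, at most $1-\gamma$ times its maximum over the disk. This is the simplest case of the growth lemma of Landis \cite{Landis}, and it is used in exactly this form by Buhovsky, Gl\"ucksam, Logunov and Sodin \cite[Section 2.1]{BGLS}. Our contribution is the observation that this inequality, together with the standard expression of a flux through a test function, gives both decay theorems in full.

\subsection{Main contributions}
We prove the following results, without using any statement from the papers on resonators cited above.
\begin{enumerate}
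\item \textbf{A short proof of exponential decay.} Theorems \ref{thm:full} and \ref{thm:quasi} contain Theorems 2.1 and 2.2 of \cite{AHLMZ}. They are proved together in Section \ref{sec:decay}, with the same explicit constants. The proof does not distinguish between the lattice directions, and it needs neither a Bloch series nor an estimate of $\nabla U$ for the potentials $U$. The connectedness and uniform Lipschitz hypotheses of \cite{AHLMZ} are not used, and neither is periodicity in the case of the full matrix.

\item \textbf{Approximation of the guided frequencies.} As a complement, Theorem \ref{thm:freq} recovers the second result of that paper, \cite[Theorem 5.1]{AHLMZ}, by inserting three test functions into the weak formulation. The constants are independent of the Bloch phase $\alpha$, and $\alpha=0$ is allowed. This part is not needed for the decay theorems.
\end{enumerate}

\subsection{Organization of the paper}
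Section \ref{sec:setting} describes the geometry and states the decay theorems, and Section \ref{sec:decay} contains their entire proof. Section \ref{sec:freq} treats the guided frequencies. Section \ref{sec:conclude} comments on higher dimensions and on the limits of the method. The appendix recalls why the potentials defining the matrices exist.

\section{Problem setting and preliminaries}\label{sec:setting}

Let $v_1=(1,0)$, and let $v_2\in\mathbb R^2$ have second component $h>0$. The plane is tiled by the cells
\[
Y_{m,n}\coloneqq\{(m+s)v_1+(n+t)v_2:s,t\in[0,1)\},\qquad m,n\in\mathbb Z.
\]
Each cell contains an open set $D_{m,n}$ with smooth boundary, called its inclusion. We write
\[
D_{\fu}\coloneqq\bigcup_{m,n}D_{m,n},\quad
\Omega\coloneqq\mathbb R^2\setminus\overline{D_{\fu}},\quad
\wY\coloneqq\bigcup_{n}Y_{0,n},\quad
\wD\coloneqq\bigcup_{n}D_{0,n}.
\]
The hypotheses of \cite{AHLMZ} are listed below in the order in which we need them.

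\begin{assump}\label{as:geometry}
There are constants $r,c,\epsilon>0$ and $L\ge1$ such that, for all $m,n$:
\begin{itemize}
\item[(1)] $\dist(D_{m,n},\partial Y_{m,n})\ge r$;
\item[(2)] $D_{m,n}$ contains a disk of radius $c$;
\item[(3)] $D_{m,n}=D_{0,n}+mv_1$;
\item[(4)] $D_{m,n}$ is connected, and each of its boundary points is the origin of Cartesian coordinates in which the part of $D_{m,n}$ in the rectangle $(-\epsilon,\epsilon)\times(-2(1+L)\epsilon,2(1+L)\epsilon)$ is the region above an $L$-Lipschitz graph.
\end{itemize}
\end{assump}

\subsection{Capacitance matrices}
The potential $U_{p,q}\in\mathbb H^1(\Omega)$ is the solution of
\begin{equation}\label{eq:Ufull}
\Delta U_{p,q}=0\ \text{ in }\Omega,\qquad
U_{p,q}=\delta_{mp}\delta_{nq}\ \text{ on }\partial D_{m,n}.
\end{equation}
Under condition (3), and for $\alpha\in[-\pi,\pi)$, the quasi-periodic potential $U_q^\alpha$ is the solution of
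\begin{equation}\label{eq:Uquasi}
\Delta U_q^\alpha=0\ \text{ in }\Omega,\qquad
U_q^\alpha=\delta_{nq}\ \text{ on }\partial D_{0,n},\qquad
U_q^\alpha(x+v_1)=\eu^{\iu\alpha}U_q^\alpha(x),
\end{equation}
that has finite $\mathbb H^1$ norm on $\wY\cap\Omega$; see Appendix \ref{app:exist}. The boundaries are smooth and the data are locally constant, so these functions are smooth up to $\partial\Omega$ \cite[Section 6.3.2]{Evans}. We extend them into each inclusion by their constant boundary value. They are then continuous on $\mathbb R^2$.

With $\nu$ the normal pointing out of the inclusions and $|_+$ the exterior trace, the full capacitance matrix and the quasi-periodic capacitance matrix $\hC$ have the entries
\[
C_{m,n}^{p,q}\coloneqq-\int_{\partial D_{m,n}}\nu\cdot\nabla U_{p,q}|_+\,\du\sigma,
\qquad
\widehat C^\alpha_{n,q}\coloneqq-\int_{\partial D_{0,n}}\nu\cdot\nabla U_q^\alpha|_+\,\du\sigma.
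\]

\subsection{Decay estimates}
Let $R$ be the diameter of a cell, and let $\ell\coloneqq\min\{h,h/|v_2|\}\le R$ be the smaller of the two distances between its opposite sides. Fix a real function $\eta$, smooth and compactly supported in the interior of $Y_{0,0}$, that equals one at the points of $Y_{0,0}$ at distance at least $r/2$ from $\partial Y_{0,0}$. Set
\begin{equation}\label{eq:constants}
\theta\coloneqq1-\frac{c^2}{R^2}\in(0,1),\qquad
\rho\coloneqq\theta^{\ell/R}\in(0,1),\qquad
C_0\coloneqq\theta^{-2}\|\Delta\eta\|_{\mathbb L^1}.
\end{equation}
These constants depend only on the lattice, $r$ and $c$.

\begin{theorem}\label{thm:full}
Under Assumption \ref{as:geometry}\,(1)--(2), for all $(m,n),(p,q)\in\mathbb Z^2$,
\[
|C_{m,n}^{p,q}|\le C_0\min\{\rho^{|m-p|},\rho^{|n-q|}\}.
\]
\end{theorem}

\begin{theorem}\label{thm:quasi}
Under Assumption \ref{as:geometry}\,(1)--(3), for all $\alpha\in[-\pi,\pi)$ and $n,q\in\mathbb Z$,
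\[
|\widehat C^\alpha_{n,q}|\le C_0\,\rho^{|n-q|}.
\]
\end{theorem}

The norm of a matrix on $l^2(\mathbb Z)$ is at most the supremum of its absolute row and column sums, by the Schur test. Summing a geometric series therefore gives the tight-binding error bound.

\begin{corollary}\label{cor:band}
The matrices $\hC$ are bounded on $l^2(\mathbb Z)$, uniformly in $\alpha$. Deleting the entries with $|n-q|>N$ changes $\hC$ by at most $2C_0\rho^{N+1}/(1-\rho)$ in operator norm.
\end{corollary}

\subsection{The mean value inequality}
A continuous real function $w$ on an open set $G$ is \emph{subharmonic} if, for every $x\in G$, the value $w(x)$ is at most the mean of $w$ over every sufficiently small circle centered at $x$. We use one textbook fact \cite[Section 2.4]{Ransford}: such a function satisfies
\begin{equation}\label{eq:mvi}
w(x)\le\frac1{\pi s^2}\int_{B(x,s)}w\,\du y
\qquad\text{whenever }\overline{B(x,s)}\subset G.
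\end{equation}

\section{Proof of the decay estimates}\label{sec:decay}

In this section, $u$ denotes either $U_{p,q}$ or $U_q^\alpha$. Its \emph{source} $S$ is $\overline{D_{p,q}}$ in the first case and $\bigcup_m\overline{D_{m,q}}$ in the second. Thus $|u|=1$ on $S$, and $u=0$ on every other closed inclusion. Put $d(x)\coloneqq\dist(x,S)$.

\subsection{Reduction to a pointwise estimate}

\begin{lemma}\label{lem:flux}
Let $\eta_{m,n}(x)\coloneqq\eta(x-mv_1-nv_2)$. Then
\[
\int_{\partial D_{m,n}}\nu\cdot\nabla u|_+\,\du\sigma=\int_{Y_{m,n}}u\,\Delta\eta_{m,n}\,\du x.
\]
\end{lemma}

\begin{proof}
By condition (1), $\eta_{m,n}=1$ near $\overline{D_{m,n}}$. Also, $\eta_{m,n}=0$ near $\partial Y_{m,n}$. Apply Green's second identity to $u$ and $\eta_{m,n}$ on $Y_{m,n}\setminus\overline{D_{m,n}}$, where $\Delta u=0$ and the outer normal along $\partial D_{m,n}$ is $-\nu$.
\end{proof}

\subsection{Exponential decay of the potentials}

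\begin{proposition}\label{prop:point}
For every $x\in\mathbb R^2$, we have $|u(x)|\le\theta^{\,d(x)/R-1}$.
\end{proposition}

\begin{proof}
\emph{Step 1: subharmonicity.} For $t\ge0$, let $w_t\coloneqq\max\{|u|-t,0\}$. At a point of $\Omega$, this continuous function is at most its mean over small circles, because it is a convex function of the harmonic function $u$. At a point where $w_t=0$ the same holds trivially, because $w_t\ge0$. Now $w_1$ vanishes on all closed inclusions, and $w_0$ vanishes on those outside $S$. Hence $w_1$ is subharmonic on $\mathbb R^2$, and $w_0=|u|$ is subharmonic on $\mathbb R^2\setminus S$.

\emph{Step 2: $|u|\le1$.} We have $\int_{B(x,s)}|u|^2=\mathcal O(s)$ as $s\to\infty$. Indeed, either $u\in\mathbb L^2(\mathbb R^2)$, or $|u|$ is $v_1$-periodic and lies in $\mathbb L^2(\wY)$, and the disk meets $\mathcal O(s)$ of the strips $\wY+mv_1$. By \eqref{eq:mvi}, the bound $w_1\le|u|$ and the Cauchy--Schwarz inequality,
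\[
w_1(x)\le\Big(\frac1{\pi s^2}\int_{B(x,s)}|u|^2\,\du y\Big)^{1/2}\longrightarrow0
\qquad(s\to\infty).
\]

\emph{Step 3: contraction.} For integers $k\ge0$, let $M_k\coloneqq\sup\{|u(x)|:d(x)>kR\}$, so that $M_0\le1$. Suppose that $d(x)>(k+1)R$. The closed disk $\overline{B(x,R)}$ lies in $\{d>kR\}$, so it misses $S$ and $|u|\le M_k$ on it. This disk contains the cell of $x$. It therefore contains an inclusion on which $u=0$, and that inclusion has area at least $\pi c^2$ by condition (2). By \eqref{eq:mvi},
\[
|u(x)|\le\frac1{\pi R^2}\int_{B(x,R)}|u|\,\du y\le\frac{\pi R^2-\pi c^2}{\pi R^2}\,M_k=\theta M_k.
\]
Thus $M_{k+1}\le\theta M_k$, and $M_k\le\theta^k$. If $d(x)>0$, the claim follows by taking $k=\lceil d(x)/R\rceil-1$. If $d(x)=0$, it follows from Step 2.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:full} and \ref{thm:quasi}]
Let $N=\max\{|m-p|,|n-q|\}$ if $u=U_{p,q}$, and let $N=|n-q|$ if $u=U_q^\alpha$. At least $N-1$ complete rows or columns of cells separate $Y_{m,n}$ from $S$, so $d\ge\ell(N-1)$ on $Y_{m,n}$. Lemma \ref{lem:flux} and Proposition \ref{prop:point} give
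\[
\Big|\int_{\partial D_{m,n}}\nu\cdot\nabla u|_+\,\du\sigma\Big|
\le\|\Delta\eta\|_{\mathbb L^1}\,\theta^{\ell(N-1)/R-1}\le C_0\,\rho^N,
\]
where the last step uses $\ell\le R$. This is Theorem \ref{thm:full} in the first case and, with $m=0$, Theorem \ref{thm:quasi} in the second.
\end{proof}

\section{Subwavelength problem formulation}\label{sec:freq}

We now turn to the guided frequencies, under all four conditions of Assumption \ref{as:geometry}. Let $\mathbb H^1_\alpha$ be the space of $v\in\mathbb H^1_{\mathrm{loc}}(\mathbb R^2)$ such that $v(x+v_1)=\eu^{\iu\alpha}v(x)$ and $\|v\|\coloneqq\|v\|_{\mathbb H^1(\wY)}<\infty$. Functions supported in the interior of $\wY$ are extended quasi-periodically.

Let $\delta>0$ be the density contrast, and let $\mu_0,\mu_1>0$ be the fixed wave speeds outside and inside the inclusions. A \emph{guided mode} of frequency $\omega>0$ is a nonzero $u\in\mathbb H^1_\alpha$ that solves $\Delta u+\omega^2\mu_0^{-2}u=0$ in $\Omega$ and $\Delta u+\omega^2\mu_1^{-2}u=0$ in $D_{\fu}$, with $\delta\,\nu\cdot\nabla u|_+=\nu\cdot\nabla u|_-$ on $\partial\Omega$. Put $z\coloneqq\omega^2/(\delta\mu_1^2)$ and $\beta\coloneqq\mu_1^2/\mu_0^2$. The weak form of this problem is
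\begin{equation}\label{eq:weak}
\int_{\wY\setminus\wD}\nabla u\cdot\nabla\overline v+\frac1\delta\int_{\wD}\nabla u\cdot\nabla\overline v
=z\int_{\wD}u\overline v+z\delta\beta\int_{\wY\setminus\wD}u\overline v,
\qquad v\in\mathbb H^1_\alpha.
\end{equation}
Finally, set $\mathbf M\coloneqq\operatorname{diag}(|D_{0,n}|)_{n\in\mathbb Z}$ and $A^\alpha\coloneqq\mathbf M^{-1/2}\hC\mathbf M^{-1/2}$. Both $\mathbf M$ and its inverse are bounded, since $\pi c^2\le|D_{0,n}|\le h$.

\begin{theorem}\label{thm:freq}
For every $K>0$ there are $C_K,\delta_0>0$, independent of $\alpha\in[-\pi,\pi)$, such that every guided mode with $\delta<\delta_0$ and $z\le K$ satisfies
\[
\dist(z,\sigma(A^\alpha))\le C_K\delta.
\]
If, in addition, $\lambda,g>0$ are such that $\sigma(A^\alpha)\cap[\lambda-2g,\lambda+2g]=\{\lambda\}$ and $|z-\lambda|\le g$, then $\hC\mathbf v=\lambda\mathbf M\mathbf v$ has a nonzero solution in $l^2(\mathbb Z)$, and
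\[
|\omega-\mu_1\sqrt{\delta\lambda}|\le C_K\,\mu_1\lambda^{-1/2}\delta^{3/2}.
\]
\end{theorem}

The proof splits $u$ into its means over the inclusions and a remainder, as in \cite{AQ,AMQ}, but it works directly with \eqref{eq:weak}. We use two published facts about connected domains $D$ of diameter at most $R$ that satisfy condition (4). First, every $f\in\mathbb H^1(D)$ has an extension to $\mathbb R^2$ with $\mathbb H^1$ norm at most $C\|f\|_{\mathbb H^1(D)}$ \cite{Chenais}. Second, $\|f\|_{\mathbb L^2(D)}\le C\|\nabla f\|_{\mathbb L^2(D)}$ if $f$ has mean zero \cite{Ruiz}. In both, $C$ depends only on $\epsilon$, $L$ and $R$.

\begin{proof}
Let $\delta\le1$ and $\|u\|=1$. Below, $C$ depends only on $K$, $\beta$ and the geometric constants, and $\langle\mathbf a,\mathbf b\rangle\coloneqq\sum_na_n\overline{b_n}$.

\emph{Step 1: the remainder is small.} Let $a_n$ be the mean of $u$ over $D_{0,n}$, so that $\mathbf a=(a_n)\in l^2(\mathbb Z)$. Extend $u-a_n$ from $D_{0,n}$, multiply by $\eta_{0,n}$ and sum over $n$. By the two facts above, this gives $e\in\mathbb H^1_\alpha$ with
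\[
e=u-a_n\ \text{ on }D_{0,n},\qquad \|e\|\le C\|\nabla u\|_{\mathbb L^2(\wD)}.
\]
Taking $v=e$ in \eqref{eq:weak} yields $\delta^{-1}\|\nabla u\|^2_{\mathbb L^2(\wD)}\le C\|e\|$. Hence $\|e\|\le C\delta$.

\emph{Step 2: the means are not small.} Taking $v=u$ yields $\|\nabla u\|^2_{\mathbb L^2(\wY)}\le K\|u\|^2_{\mathbb L^2(\wD)}+K\beta\delta$. By the Poincar\'e inequality \eqref{eq:poincare} and Step 1,
\[
1=\|u\|^2\le C\big(\|u\|_{\mathbb L^2(\wD)}^2+\delta\big)\le C\big(\|\mathbf a\|_{l^2}^2+\delta\big).
\]
Thus $\|\mathbf a\|_{l^2}\ge1/C$ for small $\delta$.

\emph{Step 3: the means nearly solve the discrete problem.} For finitely supported $\mathbf b$, let $U_{\mathbf b}\coloneqq\sum_qb_qU_q^\alpha$. Suppose that $f\in\mathbb H^1_\alpha$ equals a constant $f_n$ on each $D_{0,n}$, and let $\mathbf f=(f_n)\in l^2(\mathbb Z)$. Then $f-\sum_nf_n\eta_{0,n}$ vanishes on $\wD$. By the orthogonality relation \eqref{eq:orth} and Lemma \ref{lem:flux},
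\begin{equation}\label{eq:gram}
\int_{\wY}\nabla f\cdot\nabla\overline{U_{\mathbf b}}
=-\sum_nf_n\int_{Y_{0,n}}\overline{U_{\mathbf b}}\,\Delta\eta_{0,n}
=\langle\mathbf f,\hC\mathbf b\rangle.
\end{equation}
The choice $f=U_n^\alpha$ shows that $\hC$ is Hermitian, hence self-adjoint by Corollary \ref{cor:band}. The choice $f=U_{\mathbf b}$, together with that corollary and \eqref{eq:poincare}, gives $\|U_{\mathbf b}\|\le C\|\mathbf b\|_{l^2}$.

Now take $v=U_{\mathbf b}$ in \eqref{eq:weak}, and use \eqref{eq:gram} with $f=u-e$. Since $U_{\mathbf b}=b_n$ on $D_{0,n}$, we obtain
\[
\langle(\hC-z\mathbf M)\mathbf a,\mathbf b\rangle
=-\int_{\wY}\nabla e\cdot\nabla\overline{U_{\mathbf b}}
+z\delta\beta\int_{\wY\setminus\wD}u\,\overline{U_{\mathbf b}}.
\]
The right-hand side has modulus at most $C\delta\|\mathbf b\|_{l^2}$, so $\|(\hC-z\mathbf M)\mathbf a\|_{l^2}\le C\delta$. By Step 2, the nonzero vector $\mathbf w=\mathbf M^{1/2}\mathbf a$ satisfies $\|(A^\alpha-z)\mathbf w\|_{l^2}\le C\delta\|\mathbf w\|_{l^2}$. The spectral theorem gives the first assertion.

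Under the additional hypotheses, $\lambda$ is an isolated point of $\sigma(A^\alpha)$, hence an eigenvalue, and it is the spectral point nearest to $z$. Therefore $|z-\lambda|\le C_K\delta$. The last assertion follows from
\[
|\omega-\mu_1\sqrt{\delta\lambda}|=\mu_1\sqrt\delta\,\frac{|z-\lambda|}{\sqrt z+\sqrt\lambda}.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

The proof in Section \ref{sec:decay} uses the geometry in two places. The separation from the cell sides provides the test function $\eta$, and the lower bound on the area of the inclusions provides the factor $\theta$. Neither is specific to the plane. For a lattice in $\mathbb R^d$ and potentials that are quasi-periodic in $j<d$ lattice directions, the integral in Step 2 of Proposition \ref{prop:point} is $\mathcal O(s^j)$, which is still negligible compared with the volume of the ball. The proof then applies with $\theta=1-(c/R)^d$, with $\ell$ the least distance between opposite faces of a cell, and with $N$ the largest index difference in the remaining directions. This covers the three-dimensional extension suggested in \cite[Remark 4.4]{AHLMZ}.

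The rate in \eqref{eq:constants} is explicit, but we do not claim that it is optimal. The method gives no lower bounds. It also does not apply to chains or screens, where the inclusions do not occupy a fixed fraction of all large balls. For these questions we refer to \cite{AT}.

\appendix

\section{Poincar\'e inequality and existence of the potentials}\label{app:exist}

This appendix recalls the standard construction of the potentials. Its inequality is used in Section \ref{sec:freq}, but not in Section \ref{sec:decay}.

Let $Y$ be a cell with inclusion $D$, and let $v_Y$ be the mean of $v\in\mathbb H^1(Y)$. All cells are translates of one parallelogram, so $\|v-v_Y\|_{\mathbb L^2(Y)}\le C\|\nabla v\|_{\mathbb L^2(Y)}$ with a single constant. Moreover, $|D|^{1/2}|v_Y|\le\|v\|_{\mathbb L^2(D)}+\|v-v_Y\|_{\mathbb L^2(Y)}$ and $|D|\ge\pi c^2$. Summing over the cells gives
\begin{equation}\label{eq:poincare}
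\|v\|^2_{\mathbb H^1(G)}\le C\big(\|\nabla v\|^2_{\mathbb L^2(G)}+\|v\|^2_{\mathbb L^2(G\cap D_{\fu})}\big),
\qquad G=\mathbb R^2\ \text{ or }\ G=\wY.
\end{equation}

Let $\mathbb V$ be the closed subspace of functions vanishing on $D_{\fu}$, taken in $\mathbb H^1(\mathbb R^2)$ if $G=\mathbb R^2$ and in $\mathbb H^1_\alpha$ if $G=\wY$. By \eqref{eq:poincare}, $\|\nabla v\|_{\mathbb L^2(G)}$ is an equivalent norm on $\mathbb V$. The Riesz representation theorem gives a unique $U\in\eta_{p,q}+\mathbb V$, with $p=0$ in the quasi-periodic case, such that
\begin{equation}\label{eq:orth}
\int_G\nabla v\cdot\nabla\overline U\,\du x=0\qquad\text{for all }v\in\mathbb V.
\end{equation}
This is the weak formulation of \eqref{eq:Ufull} and of \eqref{eq:Uquasi}, respectively.

\end{document}
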